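\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hands}{\mathcal{H}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Perfectly Safe Aggregation of a Card Deal\\ for Any Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the problem of secure aggregation of distributed information, a deck of cards is dealt to $k$ players, who must all learn the deal by means of public announcements. A protocol is perfectly safe if the announcements never change an eavesdropper's probability that a given player holds a given card. The known infinite families of perfectly safe protocols require special hand sizes, a player who holds most of the deck, and an eavesdropper who holds no cards. We remove all three restrictions. Suppose the eavesdropper holds $c$ cards and every player holds at least $3000\,k^3(t+c)\log_2 k$ cards. We show that $3k$ announcements suffice for every player to learn the deal with certainty, while the joint distribution of the owners of any $t$ cards stays exactly as it was for the eavesdropper. For fixed $k\geq 3$, the dependence on $t$ is optimal up to a constant factor. We also consider the length of a perfectly secret key that the players can agree on with zero error. When they hold the whole deck of $n$ cards, we determine it to within $O(k^2\log n)$ bits.
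\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a deck of $n$ cards, and suppose there are $k\geq 2$ players and an eavesdropper, Eve. The cards are dealt uniformly at random, so that player $i$ receives $a_i\geq 1$ cards and Eve receives the remaining $c\geq 0$ cards. We call $(a_1,\dots,a_k;c)$ the \emph{type} of the deal, and we write $a=\min_i a_i$. Everyone sees only her own hand. The players then make public announcements, following a protocol that is known to Eve, whose computing power is unlimited. At the end, every player should know the entire deal, and Eve should have learned nothing about who holds any particular card.

This problem was introduced by Fern\'andez-Duque and Goranko~\cite{FG} under the name \emph{secure aggregation of distributed information}. For $c=0$ and all sufficiently large and balanced types, they gave protocols after which Eve is never \emph{certain} who holds a given card. They left the case $c>0$ for future work. Their guarantee allows Eve to guess the owner of a card with high probability, and Fern\'andez-Duque~\cite{F} therefore introduced \emph{perfect safety}, which requires that Eve's probabilities do not change at all. He constructed perfectly safe protocols for an infinite family of types with $c=0$, in which one player holds most of the deck. This leaves open whether perfect safety can be achieved in general. To our knowledge, it was not known even for three players with large equal hands.

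Two requirements make the question difficult. The players must succeed on every deal, so unlikely cases cannot be discarded. Also, Eve's probabilities must be preserved exactly by every announcement, although the speaker knows only her own hand. We show that both requirements can be met for every type in which the hands are not too small. We discuss earlier work, and the ideas we take from it, in Section~\ref{sec:related}.

\subsection{Overview of Contributions}

Our results are as follows. All logarithms are to base $2$.

\begin{itemize}
\item We prove that an informative and perfectly safe protocol exists for \emph{every} type with $c=0$ and $a\geq 3000\,k^3\log k$. There is no condition on the ratios of the hand sizes and no divisibility condition.

\item More generally, if $a\geq 3000\,k^3(t+c)\log k$, then there is an informative protocol that gives Eve no information about the joint ownership of any $t$ cards (Theorem~\ref{main.thm}). Thus, for fixed $k$ and hands of linear size, both $t$ and $c$ can be a constant fraction of the deck.

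\item We show that $t\leq a$ is necessary when $k\geq 3$, so the range of $t$ is optimal up to a factor depending only on $k$. We also show that the lower bound on $a$ must grow with $k$ (Theorem~\ref{necessary.thm}).

\item For $c=0$ and every type, we determine the maximum length of a perfectly secret, zero-error key to within $O(k^2\log n)$ bits (Theorem~\ref{key.thm}). For example, three players holding $n/3$ cards each can agree on $n\log(3/2)-O(\log n)$ secret bits, and this is best possible apart from the error term.
\end{itemize}

\subsection{Preliminary Notation and Examples}

Let $K=\{1,\dots,k\}$. A \emph{deal} is a tuple $D=(D_1,\dots,D_k)$ of disjoint subsets of $X$ with $|D_i|=a_i$. Eve's hand $D_0$ consists of the remaining cards, and the \emph{owner} of a card $x$ is the index $j\in\{0,\dots,k\}$ with $x\in D_j$. Let $\D$ be the set of all deals and let $\mu_0$ be the uniform distribution on $\D$. Note that $|\D|\leq (k+1)^n\leq 2^{kn}$ and $k\leq n$.

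A \emph{protocol} consists of a bounded number of \emph{announcements}. The transcript so far determines whether the protocol has ended and, if not, who speaks next. The speaker chooses a message from a finite set, with probabilities that depend only on her hand and on the transcript. We consider only transcripts that occur with positive probability.

The \emph{view} after a transcript is the conditional distribution of the deal given that transcript. It is public knowledge. Suppose the current view is $\mu$, and player $i$ sends message $j$ with probability $q_j(A)$ when her hand is $A$. By Bayes' rule, the view after message $j$ is proportional to
\begin{equation}
\label{bayes.eq}
q_j(D_i)\,\mu(D).
\end{equation}
In particular, the support of the view can only shrink. A \emph{final view} is the view after a complete transcript.

\begin{example}
\label{fano.ex}
The following protocol for the type $(3,3,1;0)$ is taken from~\cite[Example 4.1]{FG}; we make all choices uniformly. Player $1$ announces a Fano plane on $X$ in which her hand is a line. The view is now uniform on the $28$ deals in which $D_1$ is a line. Player $2$ knows the deal, because the four cards she does not hold contain only one line. She announces a bijection $f$ from points to lines such that $x\notin f(x)$ for all $x$, and such that $f$ maps the card of player $3$ to $D_1$. By symmetry, the final view is uniform on seven deals, and each player can recognize the true one. Every card belongs to players $1$, $2$ and $3$ in exactly three, three and one of these deals, respectively. Hence Eve's probabilities are unchanged.
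\end{example}

\subsection{Organization of the Paper}

Section~\ref{sec:defs} defines informative and perfectly safe protocols and gives necessary conditions for their existence. Section~\ref{sec:construction} contains the construction and the proof of the main theorem. Section~\ref{sec:key} treats secret keys. We compare our results with earlier work in Section~\ref{sec:related} and list open problems in Section~\ref{sec:conclusion}.

\section{Informative and Safe Protocols}
\label{sec:defs}

\subsection{Protocols that are Informative for the Players}

\begin{definition}
Two distinct deals $D,D'$ \emph{clash} if $D_i=D'_i$ for some $i\in K$. A protocol is \emph{informative} if no two deals in the support of a final view clash.
\end{definition}

In other words, the transcript and any one player's hand always determine the deal. We next recall a quantity that measures how much the players' hands have in common. For $B\subseteq K$, write $D_B=(D_i)_{i\in B}$ and $a_B=\sum_{i\in B}a_i$. Under $\mu_0$, the tuple $D_B$ is uniformly distributed, and its entropy is
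\[
h(B)=\log\frac{n!}{(n-a_B)!\,\prod_{i\in B}a_i!}.
\]
Define
\[
\Gamma=\min_{\Part}\ \frac{1}{|\Part|-1}\left(\sum_{B\in\Part}h(B)-h(K)\right),
\]
where $\Part$ ranges over the partitions of $K$ into at least two nonempty blocks. Since entropy is subadditive, $\Gamma\geq 0$. For $S\subseteq K$, the number of deals that agree with a given deal on all players outside $S$ is
\[
g(S)=2^{h(K)-h(K\setminus S)}=\frac{(c+a_S)!}{c!\,\prod_{i\in S}a_i!}.
\]

\begin{lemma}
\label{gamma.lem}
We have $(k-1)\Gamma\geq \log\binom{n}{a}-\log\binom{n}{c}$.
\end{lemma}

\begin{proof}
Let $B$ be a block of a partition $\Part$ attaining the minimum. By subadditivity,
\[
(k-1)\Gamma\geq h(B)+h(K\setminus B)-h(K)=h(B)-\log g(B)=\log\binom{n}{a_B}-\log\binom{c+a_B}{c}.
\]
The result follows because $a\leq a_B\leq n-a$ and $c+a_B\leq n$.
\end{proof}

The next two lemmas are versions, for a single deal, of results of Csisz\'ar and Narayan~\cite{CN} and of Chan and Zheng~\cite{CZ}; see also~\cite{CAEKL}. We include proofs for completeness.

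\begin{lemma}
\label{converse.lem}
Let $T$ be the complete transcript of a protocol. Suppose that $Z$ is a random variable which, for every $i\in K$, is a function of $(D_i,T)$. Then $\Ent(Z\mid T)\leq\Gamma$.
\end{lemma}

\begin{proof}
Fix a partition $\Part$ attaining $\Gamma$. For a view $\mu$, let $J(\mu)=\sum_{B\in\Part}\Ent(D_B)-\Ent(D)$, with entropies computed under $\mu$. Suppose that a player in the block $B_0$ sends a message $M$. The expected value of $J$ decreases by $\sum_{B}\MI(D_B;M)-\MI(D;M)$. This is nonnegative, since $\MI(D;M)=\MI(D_{B_0};M)$. Hence the expected final value of $J$ is at most $J(\mu_0)=(|\Part|-1)\Gamma$.

In a final view, $Z$ is a function of each $D_B$. Therefore
\[
\sum_{B\in\Part}\Ent(D_B)=|\Part|\,\Ent(Z)+\sum_{B\in\Part}\Ent(D_B\mid Z)\geq |\Part|\,\Ent(Z)+\Ent(D\mid Z)=(|\Part|-1)\Ent(Z)+\Ent(D).
\]
Thus $J\geq(|\Part|-1)\Ent(Z)$ in every final view, and we average over $T$.
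\end{proof}

\begin{lemma}
\label{rates.lem}
There exist positive integers $m_1,\dots,m_k\leq 2^n$ such that
\begin{equation}
\label{rates.eq}
\prod_{i\in S}m_i\geq g(S)\ \text{ for all }S\subsetneq K,
\qquad\text{and}\qquad
N:=\frac{|\D|}{m_1\cdots m_k}\geq 2^{\Gamma-k}.
\end{equation}
\end{lemma}

\begin{proof}
For $r\in\mathbb{R}^k$, write $r(B)=\sum_{i\in B}r_i$. Choose $r$ to maximize $r(K)$ subject to $r(B)\leq h(B)-\Gamma$ for all nonempty $B\subseteq K$. Call $B$ \emph{tight} if equality holds. Every $i$ lies in a tight set, since otherwise $r_i$ could be increased. If two tight sets intersect, then their union is tight, by the submodularity of $h$. So the maximal tight sets form a partition $\Part$ of $K$. If $|\Part|\geq 2$, then
\[
r(K)=\sum_{B\in\Part}h(B)-|\Part|\,\Gamma\geq h(K)-\Gamma .
\]
Hence $r(K)=h(K)-\Gamma$ in all cases. For $S\subsetneq K$, it follows that
\[
r(S)=r(K)-r(K\setminus S)\geq h(K)-h(K\setminus S)=\log g(S).
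\]
In particular, $0\leq r_i\leq h(\{i\})\leq n$. Now take $m_i=\lceil 2^{r_i}\rceil\leq 2^{r_i+1}$.
\end{proof}

We fix such integers $m_1,\dots,m_k$, and the resulting number $N$, for the rest of the paper.

\subsection{Protocols that are Safe against Eve}

\begin{definition}
A protocol is \emph{perfectly $t$-safe} if the following holds for every final view $\mu$, every $C\subseteq X$ with $\mu(D_0=C)>0$, and every set $Y\subseteq X\setminus C$ of at most $t$ cards. Conditional on $D_0=C$, the joint distribution of the owners of the cards in $Y$ is the same under $\mu$ as under $\mu_0$.
\end{definition}

\noindent{\bf Remark:}
For $t=1$ and $c=0$, this is perfect safety as in~\cite{F}. For $k=2$, it is the notion of perfect $t$-security of Swanson and Stinson~\cite{SS}, applied to protocols with several announcements.

\medskip

It is convenient to express safety in linear terms. Let $V$ be a vector space of real functions on $\D$. We say that distributions $\mu$ and $\nu$ \emph{agree on $V$} if $\E_\mu f=\E_\nu f$ for all $f\in V$. For $0\leq s\leq n$, let $V_s$ be the span of the indicator functions of the events that prescribe the owners of at most $s$ cards. This space contains the constants and is invariant under permutations of the deck. It is spanned by the events that involve exactly $s$ cards, so
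\begin{equation}
\label{dim.eq}
\dim V_s\leq\binom{n}{s}(k+1)^s.
\end{equation}

\begin{lemma}
\label{linear.lem}
Suppose that $t+c\leq n$. If every final view of a protocol agrees with $\mu_0$ on $V_{t+c}$, then the protocol is perfectly $t$-safe.
\end{lemma}

\begin{proof}
The event $D_0=C$ prescribes the owners of $c$ cards. So this event, and its intersection with any event that prescribes the owners of the cards in $Y$, have the same probabilities in a final view as under $\mu_0$.
\end{proof}

Before turning to the construction, we record two necessary conditions.

\begin{theorem}
\label{necessary.thm}
Suppose that there exists an informative and perfectly $t$-safe protocol, where $t\geq 1$. Then the following hold:
\begin{enumerate}
\item If $k\geq 3$, then $t\leq a$.
\item If $c=0$ and all the players hold $a$ cards, then $a\geq(1-1/k)\ln k$.
\end{enumerate}
\end{theorem}

\begin{proof}
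For the first part, assume that $a_1=a$ and $t\geq a+1$. Fix a final view and a hand $C$ that is possible for Eve in this view. Choose an $a$-subset $A$ of $X\setminus C$ and a card $x\notin A\cup C$. By safety, the support contains a deal with $D_1=A$ and $x\in D_2$, and also a deal with $D_1=A$ and $x\in D_3$. These deals clash, which is a contradiction.

For the second part, the owner of a fixed card is uniformly distributed on $K$ in every final view. Every player knows this owner, so Lemma~\ref{converse.lem} gives $\log k\leq\Gamma$. Using the partition into singletons, together with $n=ka$ and $\binom{n}{a}\leq n^a/a!$, we obtain
\[
(k-1)\Gamma\leq k\log\binom{n}{a}-\log\frac{n!}{(a!)^k}\leq\log\frac{n^n}{n!}\leq ka\log e .
\]
The result follows.
\end{proof}

\section{Constructing Informative and Perfectly Safe Protocols}
\label{sec:construction}

Our protocol has three rounds, and each player speaks once in each round. After the first round, every player has a short list of candidates for the deal. After the second round, the deals involved in clashes have small total probability. The third round removes these clashes. Every announcement preserves exactly the expectations of the functions we wish to protect.

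We say that a hand $A$ of player $i$ \emph{occurs} in a deal $D$ if $D_i=A$. The first two rounds rely on the following lemma. It shows that a player can safely announce a few values of a hash of her hand, one of which is correct.

\begin{lemma}
\label{bins.lem}
Let $\mu$ be the current view. Let $W$ be a space of functions on $\D$ that contains the constants and has dimension at most $d$. Suppose that $\beta$ maps the hands of player $i$ to $\{1,\dots,m\}$, and that $p_b:=\mu(\beta(D_i)=b)\geq 1/(2m)$ for all $b$. Then player $i$ can make an announcement such that every resulting view $\mu'$ agrees with $\mu$ on $W$ and has the form
\[
\mu'(D)=\lambda_{\beta(D_i)}\,\mu(D),
\]
where the $\lambda_b$ are nonnegative, at most $d$ of them are nonzero, and $\sum_b\lambda_b\leq 2m$.
\end{lemma}

\begin{proof}
Let $P$ be the set of all nonnegative vectors $\lambda\in\mathbb{R}^m$ such that
\[
\sum_{D}\lambda_{\beta(D_i)}\,\mu(D)f(D)=\E_\mu f\qquad\text{for all }f\in W.
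\]
Taking $f=1$ gives $\sum_b\lambda_bp_b=1$, and hence $\sum_b\lambda_b\leq 2m$. So $P$ is a polytope. It is defined by at most $d$ linear equations in nonnegative variables, so each of its vertices has at most $d$ nonzero coordinates.

The all-one vector lies in $P$. Write it as a convex combination $\sum_j\pi_j\lambda^{(j)}$ of vertices, with all $\pi_j>0$. When player $i$ holds $A$, she sends $j$ with probability $\pi_j\lambda^{(j)}_{\beta(A)}$. These probabilities sum to $1$. By~\eqref{bayes.eq}, the view after message $j$ is $\lambda^{(j)}_{\beta(D_i)}\mu(D)$.
\end{proof}

In both applications of this lemma, we choose $\beta$ at random only in order to prove that a suitable function exists. In the protocol, $\beta$ is a fixed public function, determined by the transcript so far.

\subsection{The First Round: Short Lists}

We use two standard forms of the Chernoff bound. If $Y$ is a sum of independent random variables with values in $[0,y]$, then
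\[
\Prob[Y<\E Y/2]\leq\exp\left(-\frac{\E Y}{8y}\right).
\]
If also $\E Y\leq y$, then $\Prob[Y>\ell y]\leq(e/\ell)^\ell\leq 2^{-\ell}$ for $\ell\geq 6$.

\begin{lemma}
\label{round1.lem}
Let $W$ be a space of functions on $\D$ that contains the constants and has dimension at most $d$. Let $\ell\geq 6kn$ and $L=d\ell$, and suppose that $N\geq 8\ell(2L)^k$. Then the players can make one announcement each so that every resulting view $\mu$ has the following properties:
\begin{enumerate}
\item $\mu$ agrees with $\mu_0$ on $W$.
\item $\mu(D)\leq 2^k/N$ for every deal $D$.
\item Every hand of every player occurs in at most $L^k$ deals of $\supp\mu$.
\end{enumerate}
If $d=1$, then $\mu$ is uniform on its support.
\end{lemma}

\begin{proof}
The players speak in the order $1,\dots,k$. For $0\leq i\leq k$ and $S\subsetneq K$, define
\[
y_i(S)=L^i\prod_{j\in S,\ j>i}m_j .
\]
An \emph{$S$-class} of a view is a maximal set of deals in its support that agree on all players outside $S$. We show by induction that, after $i$ announcements, every view $\mu$ agrees with $\mu_0$ on $W$ and satisfies:
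\begin{itemize}
\item[(a)] $\mu(D)\leq 2^im_1\cdots m_i/|\D|$ for every deal $D$;
\item[(b)] for every $S\subsetneq K$, every $S$-class has at most $y_i(S)$ members.
\end{itemize}
For $i=0$, this follows from~\eqref{rates.eq}. For $i=k$ it gives the three properties, the last by taking $S=K\setminus\{j\}$ for each $j$.

Let $\mu$ be a view after $i-1$ announcements. Assign to each hand $A$ of player $i$ an independent, uniformly random value $\beta(A)\in\{1,\dots,m_i\}$. We estimate the probabilities of two kinds of bad events.

First, by (a) and (b), every hand $A$ satisfies
\[
\mu(D_i=A)\leq\frac{2^{i-1}m_1\cdots m_{i-1}}{|\D|}\;y_{i-1}(K\setminus\{i\})=\frac{(2L)^{i-1}}{m_iN}\leq\frac{1}{8\ell m_i}.
\]
For a fixed $b$, the quantity $\mu(\beta(D_i)=b)$ has mean $1/m_i$. It is therefore less than $1/(2m_i)$ with probability at most $e^{-\ell}$.

Second, fix $b$, a set $S\subsetneq K$ containing $i$, and an $S$-class. Put $y=y_{i-1}(S\setminus\{i\})$. The class has at most $y_{i-1}(S)=m_iy$ members. Each hand of player $i$ occurs in at most $y$ of them, because the members in which it occurs form an $(S\setminus\{i\})$-class. So the number of members with $\beta(D_i)=b$ is a sum of independent variables in $[0,y]$, and its mean is at most $y$. It exceeds $\ell y$ with probability at most $2^{-\ell}$.

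The total number of bad events is at most $m_i(1+2^k|\D|)\leq 2^{3kn}<2^\ell$. Hence some function $\beta$ avoids them all. Player $i$ now applies Lemma~\ref{bins.lem} with this $\beta$. The new view agrees with $\mu$ on $W$, and it is at most $2m_i\mu$ pointwise, which gives (a). At most $d$ values of $\beta$ remain possible. So, for $i\in S$, every new $S$-class has at most $d\ell\,y_{i-1}(S\setminus\{i\})=y_i(S)$ members. For $i\notin S$, we simply use $y_{i-1}(S)\leq y_i(S)$. This gives (b).

Finally, if $d=1$, each announcement conditions the view on a single value of $\beta$, so the view remains uniform on its support.
\end{proof}

\subsection{The Second Round: Few Clashes}

A deal in the support of a view is \emph{clean} if it clashes with no other deal in the support. Otherwise it is \emph{dirty}.

For a view $\mu$ and a player $i$, we define a graph $G_i(\mu)$. Its vertices are the hands of player $i$ that occur in $\supp\mu$. Two distinct hands $A,A'$ are adjacent if there are clashing deals $D,D'\in\supp\mu$ with $D_i=A$ and $D'_i=A'$. Suppose that every hand of every player occurs in at most $R$ deals of $\supp\mu$. Then each of these deals clashes with at most $k(R-1)$ others, so
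\begin{equation}
\label{degree.eq}
\text{the maximum degree of }G_i(\mu)\text{ is less than }kR^2.
\end{equation}

\begin{lemma}
\label{round2.lem}
Let $\mu$ be a view such that $\mu(D)\leq p$ for all $D$, and such that every hand of every player occurs in at most $R$ deals of $\supp\mu$. Let $W$ be a space of functions on $\D$ that contains the constants and has dimension at most $d-k$. Let $m$ be a positive integer with
\begin{equation}
\label{m.eq}
8m^6Rp(2m)^k<1 .
\end{equation}
Then the players can make one announcement each so that every resulting view agrees with $\mu$ on $W$ and gives total probability at most $4k^2dR^2/m$ to its dirty deals.
\end{lemma}

\begin{proof}
Put $\Delta=kR^2$ and $\kappa=Rp(2m)^k$. The players speak in order, and each applies Lemma~\ref{bins.lem} with $m$ hash values. Each announcement multiplies the probability of a deal by at most $2m$. Consequently, every hand has probability at most $\kappa$ throughout the round.

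After player $i$ has spoken, let $E_i$ be the set of deals $D$ in the support that clash with some deal $D'$ in the support having $D'_i\neq D_i$. The set $E_i$ is determined by the transcript. We will arrange that it has probability at most $4d\Delta/m$ at that moment. Player $i$ uses the space spanned by $W$ and the indicator functions of $E_1,\dots,E_{i-1}$, which has dimension at most $d$. So the probability of $E_i$ does not change during the rest of the round. Two clashing deals in the support at the end of the round differ in the hand of some player $i$, and then both belong to $E_i$. The dirty deals therefore have total probability at most $4kd\Delta/m$, as required.

It remains to choose $\beta$ for player $i$. Let $\nu$ be the current view, and write $\nu(A)=\nu(D_i=A)$. Assign independent, uniformly random values $\beta(A)\in\{1,\dots,m\}$ to her hands. For $b,b'\in\{1,\dots,m\}$, not necessarily distinct, let $Y_{b,b'}$ be the sum of $\nu(A)$ over all hands $A$ such that $\beta(A)=b$ and some neighbour $A'$ of $A$ in $G_i(\nu)$ has $\beta(A')=b'$. By~\eqref{degree.eq}, we have $\E Y_{b,b'}\leq\Delta/m^2$.

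The term corresponding to $A$ depends only on the values of $\beta$ on the closed neighbourhood of $A$. It is therefore independent of each of the other terms, with at most $(\Delta+1)^2$ exceptions. Hence the variance of $Y_{b,b'}$ is at most $(\Delta+1)^2\kappa\leq 4\Delta^2\kappa$. By Chebyshev's inequality,
\[
\Prob\left[Y_{b,b'}>2\Delta/m^2\right]\leq 4m^4\kappa .
\]
Similarly, $\nu(\beta(D_i)=b)$ has mean $1/m$ and variance at most $\kappa/m$, so it is less than $1/(2m)$ with probability at most $4m\kappa$. Summed over all $b$ and $b'$, these probabilities total at most $8m^6\kappa$, which is less than $1$ by~\eqref{m.eq}. Fix a function $\beta$ for which none of these events occurs, and apply Lemma~\ref{bins.lem}.

Consider a resulting view, with weights $\lambda$, and let $J=\{b:\lambda_b\neq 0\}$. If $D\in E_i$, then $\beta(D_i)\in J$, and $D_i$ has a neighbour whose hash value is also in $J$. So the probability of $E_i$ is at most
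\[
\sum_{b,b'\in J}\lambda_bY_{b,b'}\leq 2m\cdot d\cdot\frac{2\Delta}{m^2}=\frac{4d\Delta}{m}.
\]
This completes the proof.
\end{proof}

\subsection{The Third Round: No Clashes}

In the last round, a player whose hand occurs in a dirty deal simply announces her hand. A player whose hand occurs in a clean deal already knows the deal, and she announces one of the dirty hands as a decoy. She chooses the decoy with probabilities that cancel the bias which the announcement would otherwise create. This is possible provided the earlier rounds have also preserved second moments.

For a space $V$ of functions on $\D$, let $V^{(2)}$ be the span of all products $ff'$ with $f,f'\in V$. If $V$ contains the constants, then $V\subseteq V^{(2)}$.

\begin{lemma}
\label{round3.lem}
Let $V$ be a $v$-dimensional space of functions on $\D$ that contains the constants and is invariant under permutations of the deck. Let $\mu$ be a view that agrees with $\mu_0$ on $V^{(2)}$, and suppose that its dirty deals have total probability $\varepsilon\leq 1/(16kv)$. Then the players can make at most one announcement each so that every resulting view agrees with $\mu_0$ on $V$ and has no clashing deals in its support.
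\end{lemma}

\begin{proof}
We may assume that $\varepsilon>0$. Throughout the proof, ``clean'' and ``dirty'' refer to $\mu$, and $\C$ is the set of clean deals.

Let $f_1,\dots,f_v$ be an orthonormal basis of $V$ with respect to $\mu_0$, and let $F(D)$ be the column vector with entries $f_1(D),\dots,f_v(D)$. The Euclidean norm $\|F(D)\|$ does not depend on the choice of orthonormal basis. Permutations of the deck preserve $V$ and $\mu_0$, and they act transitively on $\D$. Hence $\|F(D)\|^2$ is constant, and it equals its mean $v$. Since $\mu$ agrees with $\mu_0$ on $V^{(2)}$, the matrix $\E_\mu FF^{\top}$ is the identity. The dirty deals contribute a matrix of operator norm at most $\varepsilon v\leq 1/2$. Therefore
\begin{equation}
\label{gram.eq}
\text{all eigenvalues of }\sum_{D\in\C}\mu(D)F(D)F(D)^{\top}\text{ are at least }1/2 .
\end{equation}

The players speak in order. We show by induction that, after $i$ announcements, every view $\nu$ satisfies:
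\begin{itemize}
\item[(a)] $\E_\nu F=\E_{\mu_0}F$;
\item[(b)] the dirty deals in $\supp\nu$ have total probability $\varepsilon$ and agree on players $1,\dots,i$;
\item[(c)] $\nu(D)\geq(1-i/(2k))\,\mu(D)$ for all $D\in\C$.
\end{itemize}
This is clear for $i=0$. For $i=k$, property (b) shows that exactly one dirty deal remains. A clean deal clashes with no deal in $\supp\mu$, so no clashes are left, and the lemma follows.

Let $\nu$ be a view after $i-1$ announcements, and define
\[
Q=\sum_{D\in\C}\nu(D)F(D)F(D)^{\top}.
\]
By (c) and~\eqref{gram.eq}, all eigenvalues of $Q$ are at least $1/4$. Let $\Hands$ be the set of hands of player $i$ that occur in dirty deals of $\supp\nu$. None of these hands occurs in a clean deal. For $A\in\Hands$, define
\[
\pi_A=\frac{\nu(D_i=A)}{\varepsilon}\qquad\text{and}\qquad z_A=\E_\nu[F\mid D_i=A].
\]
Then $\sum_A\pi_A=1$. Put $z=\sum_A\pi_Az_A$, so that $\varepsilon z$ is the sum of $\nu(D)F(D)$ over the dirty deals. For $D\in\C$, let
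\[
\varphi_A(D)=\varepsilon\,F(D)^{\top}Q^{-1}(z-z_A).
\]
The vectors $F(D)$, $z$ and $z_A$ all have norm at most $\sqrt v$. Hence
\begin{equation}
\label{phi.eq}
|\varphi_A(D)|\leq 8\varepsilon v\leq\frac{1}{2k}\qquad\text{and}\qquad\sum_{A\in\Hands}\pi_A\varphi_A(D)=0 .
\end{equation}

The possible messages of player $i$ are the elements of $\Hands$. If her hand is in $\Hands$, she announces it. Otherwise her hand occurs in a unique deal $D\in\C$, and she announces $A$ with probability $\pi_A(1+\varphi_A(D))$. By~\eqref{phi.eq}, these numbers form a probability distribution.

By~\eqref{bayes.eq}, the view after message $A$ is proportional to the function
\[
\nu_A(D)=
\begin{cases}
\nu(D)/\pi_A&\text{if }D_i=A,\\
(1+\varphi_A(D))\,\nu(D)&\text{if }D\in\C,\\
0&\text{otherwise.}
\end{cases}
\]
We compute
\begin{align*}
\sum_D\nu_A(D)F(D)&=\varepsilon z_A+\sum_{D\in\C}\nu(D)F(D)+\varepsilon\,QQ^{-1}(z-z_A)\\
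&=\varepsilon z+\sum_{D\in\C}\nu(D)F(D)=\E_\nu F .
\end{align*}
Since $V$ contains the constants, $\nu_A$ has total mass $1$. So $\nu_A$ is the new view, and it satisfies (a). Its dirty deals all have $D_i=A$, and their total probability is $\nu(D_i=A)/\pi_A=\varepsilon$, which gives (b). Property (c) follows from~\eqref{phi.eq}.
\end{proof}

\subsection{The Main Theorem}

We first combine the three rounds for an arbitrary invariant space of functions.

\begin{theorem}
\label{general.thm}
Let $V$ be a $v$-dimensional space of functions on $\D$ that contains the constants and is invariant under permutations of the deck. Suppose that
\[
\Gamma\geq 71k^2\log(knv).
\]
Then there is an informative protocol with at most $3k$ announcements, all of whose final views agree with $\mu_0$ on $V$.
\end{theorem}

\begin{proof}
Put $\Lambda=knv$, so that $\Lambda\geq k^2v\geq 4$. By~\eqref{rates.eq}, we have $N\geq\Lambda^{70k^2}$. Let
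\[
W=V^{(2)},\qquad d=\Lambda^2,\qquad\ell=\Lambda^3,\qquad L=\Lambda^5,\qquad R=\Lambda^{5k},\qquad m=\Lambda^{14k}.
\]
Then $\dim W\leq v^2\leq d-k$, $\ell\geq 6kn$, and $8\ell(2L)^k\leq\Lambda^{6k+5}\leq N$. So the players can begin with the announcements of Lemma~\ref{round1.lem}. Every resulting view satisfies the hypotheses of Lemma~\ref{round2.lem} with $p=2^k/N$. Indeed, $8\cdot 4^kR<m^2$ and $k+8\leq 5k$, so
\[
8m^6Rp(2m)^k=\frac{8\cdot 4^kR\,m^{k+6}}{N}<\frac{m^{5k}}{N}\leq 1 .
\]
After the second round, every view agrees with $\mu_0$ on $V^{(2)}$, and its dirty deals have total probability at most $4k^2dR^2/m$. This is at most $1/(16kv)$, because
\[
64\cdot k^3v\cdot d\cdot R^2\leq\Lambda^3\cdot\Lambda^2\cdot\Lambda^2\cdot\Lambda^{10k}\leq m .
\]
The players finish with the announcements of Lemma~\ref{round3.lem}.
\end{proof}

\begin{theorem}
\label{main.thm}
Let $k\geq 2$, $t\geq 1$ and $c\geq 0$. Suppose that every player holds at least
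\[
3000\,k^3(t+c)\log k
\]
cards. Then there is an informative and perfectly $t$-safe protocol for the type $(a_1,\dots,a_k;c)$, with at most $3k$ announcements.
\end{theorem}

\begin{proof}
Let $s=t+c$ and $\delta=1/(3000\,k^3\log k)$, so that $1\leq s\leq\delta a$. By Lemma~\ref{linear.lem}, it suffices to verify the hypothesis of Theorem~\ref{general.thm} for $V=V_s$.

The function $u(x)=(e(k+1)n/x)^x$ is increasing on $[1,n]$. Using this and~\eqref{dim.eq}, we see that each of $\dim V_s$, $kn$ and $\binom{n}{c}$ is at most $u(s)$. So it is enough to show that $\Gamma\geq 142k^2\log u(s)$. By Lemma~\ref{gamma.lem} and the inequality $\binom{n}{a}\geq(n/a)^a$, this will follow from
\begin{equation}
\label{goal.eq}
a\log(n/a)\geq 142k^3\log u(s).
\end{equation}
Since $a\leq n/2$, we have $\log(n/a)\geq 1$. Therefore
\[
\log u(s)\leq\log u(\delta a)=\delta a\left(\log\frac na+\log\frac{e(k+1)}{\delta}\right)\leq\delta a\,\log\frac na\,\log\frac{2e(k+1)}{\delta}.
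\]
Finally, $2e(k+1)/\delta\leq 9k\cdot 3000k^4\leq k^{20}$, and $142k^3\cdot\delta\cdot 20\log k<1$. This proves~\eqref{goal.eq}.
\end{proof}

Together with Theorem~\ref{necessary.thm}, this determines the order of magnitude of the best possible level of safety.

\begin{corollary}
Fix $k\geq 3$. There is a constant $\alpha>0$ with the following property. For every type with $a\geq 1/\alpha$ and $c\leq\alpha a$, the largest $t$ for which an informative and perfectly $t$-safe protocol exists satisfies $\lfloor\alpha a\rfloor\leq t\leq a$.
\end{corollary}

\begin{proof}
Take $\alpha=1/(6000\,k^3\log k)$.
\end{proof}

\noindent{\bf Remark:}
Each of our announcements can be phrased as a true statement of the form ``my hand is one of the following''. In Lemma~\ref{bins.lem}, a vertex of $P$ is determined by its set of nonzero coordinates, so the speaker lists the hands with those hash values. In Lemma~\ref{round3.lem}, she lists the hand $A$ together with all her hands that occur in clean deals.

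\section{Secret Keys from a Deal}
\label{sec:key}

The first round of our protocol also leads to nearly optimal secret keys. In this section we assume that $c=0$.

\begin{definition}
A protocol \emph{generates a perfect $M$-valued key} if there is a random variable $Z\in\{1,\dots,M\}$ such that every player can compute $Z$ from her hand and the complete transcript, and $Z$ is uniformly distributed given any complete transcript.
\end{definition}

We use the Hajnal--Szemer\'edi theorem~\cite{HS}: a graph of maximum degree less than $q$ has a proper colouring with $q$ colours in which the sizes of any two colour classes differ by at most one.

\begin{theorem}
\label{key.thm}
Suppose that $c=0$, and let $M$ be a positive integer. If some protocol generates a perfect $M$-valued key, then $\log M\leq\Gamma$. Conversely, if
\[
\log M\leq\Gamma-5k^2\log(6kn),
\]
then there is a protocol with $2k+1$ announcements that generates a perfect $M$-valued key.
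\end{theorem}

\begin{proof}
The first statement is immediate from Lemma~\ref{converse.lem}. For the second, let $\ell=6kn$ and $R=\ell^k$. By~\eqref{rates.eq},
\[
N\geq M\ell^{4k^2}\geq M(4kR^3)^k .
\]
In particular, $N\geq 8\ell(2\ell)^k$. Apply Lemma~\ref{round1.lem} with $d=1$, taking $W$ to be the space of constants. Every resulting view is uniform on at least $N/2^k\geq M(2kR^3)^k$ deals, and each hand occurs in at most $R$ of them.

Now the players speak again in order. Suppose that the view $\mu$ before player $i$ speaks is uniform on $\sigma\geq 2kR^3$ deals. The graph $G_i(\mu)$ has at least $\sigma/R$ vertices. By~\eqref{degree.eq} and the Hajnal--Szemer\'edi theorem, it has a proper colouring with $kR^2$ colours in which every class has at least $\lfloor\sigma/(kR^3)\rfloor\geq\sigma/(2kR^3)$ vertices. Player $i$ announces the colour of her hand. The new view is uniform on at least $\sigma/(2kR^3)$ deals, and no two clashing deals in its support differ in the hand of player $i$.

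After all $k$ players have spoken, the view is uniform on at least $M$ deals, no two of which clash. So every player knows the deal. Player $1$ now announces a sequence of $M$ distinct deals from the support, chosen uniformly among the sequences that contain the true deal. The key is the position of the true deal in this sequence. Every player can find this position, and it is uniformly distributed given the transcript.
\end{proof}

\begin{example}
Consider the type $(n/3,n/3,n/3;0)$. A partition of $K$ into two blocks gives the value $\log\binom{n}{n/3}=n(\log 3-2/3)+O(\log n)$. The partition into singletons gives the smaller value $n\log(3/2)+O(\log n)$. Hence the longest perfect key has $n\log(3/2)+O(\log n)$ bits.
\end{example}

\section{Discussion and Comparison with Related Work}
\label{sec:related}

Fern\'andez-Duque and Goranko~\cite{FG} formalize the aggregation problem and solve it by reducing a given type recursively to smaller ones. Their safety conditions concern only which deals Eve considers possible, and they assume that she holds no cards. For $t=1$, Theorem~\ref{main.thm} implies their strongest condition, namely that every player remains a possible owner of every card that Eve does not hold. It does so without a balance condition and with $c>0$ allowed. Their protocols, on the other hand, are explicit and cover many small types that our theorem does not reach.

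The closest earlier result is that of Fern\'andez-Duque~\cite{F}. His protocol identifies the deck with a finite affine space, and it requires one player's hand to be the complement of a hyperplane; the type $(12,2,2;0)$ is an example. It is perfectly $1$-safe for $c=0$. Our construction uses no geometry, which is why it applies to arbitrary hand sizes, to $t>1$, and to $c>0$.

For two players, the problem is known as the generalized Russian cards problem. Swanson and Stinson~\cite{SS} introduced perfect $t$-security in that setting, and they study strategies in which a single announcement informs the second player. Landerreche and Fern\'andez-Duque~\cite{LF} study an approximate version of perfect security. The case $k=2$ of Theorem~\ref{main.thm} uses up to six announcements, so it has no bearing on the existence of single-announcement strategies.

Key exchange from a random deal was studied by Fischer and Wright~\cite{FW91,FW93,FW96}, who gave zero-error protocols for teams of players, as well as upper bounds on the size of the key. The quantity $\Gamma$ comes from multiterminal information theory. For many independent copies of a source, with vanishing error and leakage, Csisz\'ar and Narayan~\cite{CN} showed that it bounds the key rate, and Chan and Zheng~\cite{CZ} showed that this bound is tight. Nitinawarat and Narayan~\cite{NN} attain the capacity with zero error and perfect secrecy for pairwise independent networks. Theorem~\ref{key.thm} gives such a result for a single deal of cards.

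Several of our tools are standard. Random hashing as a way for all parties to learn a source is the method of~\cite{CN}. Reducing to a short list and then resolving it by further interaction is familiar from the work of Orlitsky~\cite{O}. Writing a distribution as a mixture of posteriors is the splitting lemma of Aumann and Maschler~\cite{AM}. Vertices of a polytope of posteriors are used to obtain perfect privacy, for a single sender who sees all the data, by Rassouli, Rosas and G\"und\"uz~\cite{RRG}. The additional steps here are to apply that idea to hash classes, so that list sizes remain bounded after every transcript, and to remove the remaining error by the decoy announcements of Lemma~\ref{round3.lem}.

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have shown that perfectly safe aggregation is possible for any number of players and any hand sizes above a threshold that depends only on the number of players. It remains possible when the number of cards held by Eve, and the number of cards protected jointly, are proportional to the smallest hand. We have also determined the optimal length of a zero-error key up to a logarithmic term when Eve holds no cards.

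We have not classified the types with small hands. For $k$ equal hands, $c=0$ and $t=1$, our results show that about $\ln k$ cards per player are necessary and that $O(k^3\log k)$ are sufficient. It would be interesting to know whether $O(\log k)$ cards suffice. Our protocols are also not computationally efficient, and their messages are chosen with non-uniform probabilities. We do not know whether the same range of types can be covered by efficient protocols, or by protocols in which each speaker chooses uniformly from her permitted messages.

\end{document}
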